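\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\widetilde{\Gamma}}
\newcommand{\DD}{\widetilde{\nabla}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\comb}{\mathrm{comb}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
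\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Cheeger--M\"uller Theorem for Refined Analytic Torsion]
{A Cheeger--M\"uller Theorem for Refined Analytic Torsion on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. 58J52, 57Q10.}

\begin{abstract}
Vertman's refined analytic torsion of a compact manifold with boundary is known to be unchanged, up to sign, when the metric varies in the interior. We compute it. For every flat complex vector bundle and every Riemannian metric it equals a combinatorial torsion times an explicit positive boundary factor, with no indeterminacy of sign or phase. It follows that the gluing formula holds for all representations. After division by the torsion of the trivial bundle, the identity persists for metrics which are only bounded and measurable.
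\end{abstract}

\maketitle

\section{Introduction}

Braverman and Kappeler [BK1, BK2] refined the Ray--Singer norm of a closed odd-dimensional manifold to an element of the determinant line of cohomology. Vertman [V1] obtained such an element $\rho_{\an}(\nabla)$ for a flat bundle $(E,\nabla)$ over a manifold $M$ with boundary, by using the relative and the absolute de Rham complex together. His main result [V1, Corollary 4.9] says that $\rho_{\an}(\nabla)$ changes at most by a sign when the metric is varied in the interior of $M$. He determined its Ray--Singer norm for unitary bundles and for product structures near $\partial M$, and he asked for a combinatorial counterpart [V1, Section 6].

A gluing formula for unitary bundles was proved in [V2]. Braverman and Vertman [BrV] showed that $\rho_{\an}$ is weakly holomorphic on the representation variety, and extended the gluing formula to those components which contain a unitary point. Huang [H] compared $\rho_{\an}$ with a version of the Cappell--Miller torsion for manifolds with boundary. Huang and Lee [HL1, HL2] gave a different construction, for product metrics and bundles which are unitary over $\partial M$.

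Three theorems of Cheeger--M\"uller type are close to our subject. Br\"uning and Ma [BM1, BM2] treat arbitrary metrics and flat bundles on manifolds with boundary, but their result concerns norms and does not see a phase. Cappell and Miller [CM] determine the phase of their torsion on closed manifolds. Su [Su], extending [BH] and [SZ], determines the torsion of a different Laplacian, built from a symmetric bilinear form on $E$, when all data are products near the boundary.

We prove in Theorem \ref{main} that for every flat bundle $E$ and every smooth metric $g$
\begin{equation}\label{intro}
\rho_{\an}(\nabla)=\Big(2^{\chi(\partial M)/2}\,e^{-b(M,g)}\Big)^{\operatorname{rk}E}\cdot\rho_{\comb}(M,E).
\end{equation}
Here $\rho_{\comb}(M,E)$ is the torsion of a finite complex, built from a handle decomposition and its dual. The real number $b(M,g)$ is the boundary integral of Br\"uning and Ma, which vanishes for product metrics. The formula holds exactly, including the sign. For closed $M$ it amounts, up to conventions, to the theorem of Cappell and Miller.

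Formula \eqref{intro} supplies the combinatorial counterpart asked for in [V1]. It removes the sign indeterminacy and gives the dependence on the metric up to the boundary. In Section \ref{consequences} we deduce that $\rho_{\an}(\nabla)$ always has Ray--Singer norm one, that it is holomorphic on the whole representation variety, and that the gluing formula holds on every component.

We also go beyond smooth metrics. We define the quotient of the torsions of $E$ and of the trivial bundle of the same rank for any bounded measurable metric, for instance a piecewise flat one. Theorem \ref{rough} shows that this quotient equals its combinatorial analogue.

Statements of [V1] are quoted with the numbering of the arXiv version of 2008.

\section{Motivation for the method}

A holomorphic function of modulus one is locally constant. Holomorphy and a formula for norms therefore determine a complex torsion up to one phase on each component of the representation variety. In [BrV] this phase is found at a unitary point. Important components have no such point. An example is the component of the holonomy of a closed hyperbolic three-manifold, lifted to $SL(2,\C)$: the volume of a representation is constant on components and vanishes at unitary points. So we do not deform the representation. We use two other features of Vertman's construction.

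First, the chirality operator exchanges the two halves of the complex. We may multiply it by $e^{-2Tf}$ in one direction and by $e^{2Tf}$ in the other, and it remains an involution. For a Morse function $f$ this is Witten's deformation [W].

Secondly, in a parallel frame the odd-signature operator of $E$ is that of the trivial bundle, and the same is true of its boundary conditions. The difference of the two heat traces thus has no local terms. For this reason the boundary and the regularity of the metric cause no difficulty.

The idea of cancelling local terms by comparing two Witten deformations is due to Burghelea, Friedlander and Kappeler [BFK]; see also [Br] and [BH]. We compare heat traces by finite propagation speed, as in [CGT] and, for non-unitary bundles, [Mu]. Our treatment of the small eigenvalues follows the simplification of [HS] by Bismut and Zhang [BZ2]. Resolvent identities for measurable coefficients, of the kind used in Section \ref{anomaly}, appear in [AKM].

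\section{Definition of the reduced torsion}\label{definition}

Throughout, $M$ is a smooth compact oriented manifold of dimension $m=2r-1$, with possibly empty boundary, and $(E,\nabla)$ is a flat complex vector bundle of rank $n$. We write $\C$ for the trivial flat line bundle. Fix a smooth reference metric $g_0$ and a Hermitian metric $h$ on $E$. Trivial bundles used for comparison carry their constant metric.

Let $\HH=L^2_*(M,E)$, let $N$ be multiplication by the degree, and put $\Str=\operatorname{Tr}((-1)^N\,\cdot\,)$. The minimal and the maximal closed extension of $\nabla$ give Fredholm complexes, which compute $H^*(M,\partial M,E)$ and $H^*(M,E)$, see [V1, Theorem 3.2]. Put
\[
(\widetilde{\dom},\DD)=(\dom_{\min},\nabla_{\min})\oplus(\dom_{\max},\nabla_{\max}),\qquad
\LL(E)=\Det H^*(\widetilde{\dom},\DD),
\]
and abbreviate $d=\nabla_{\max}$. A metric $g$ has the chirality operator $\G_g=i^r(-1)^{k(k+1)/2}*_g$ on $k$-forms. By [V1, Lemma 3.3],
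\[
\G_{g_0}\nabla_{\min}\G_{g_0}=d^*+V,
\]
where $V$ is a smooth bundle endomorphism which vanishes wherever $h$ is parallel.

\begin{defn}
A weight is a measurable, degree preserving, $g_0$-symmetric endomorphism $w$ of $\Lambda^*T^*M$ with $c\le w\le c^{-1}$ for some $c>0$. A family of weights is bounded if one $c$ serves for all of them. We put
\[
\G_w=\G_{g_0}w,\qquad \delta=\G_w^{-1}\nabla_{\min}\G_w,\qquad D=d+\delta,\qquad \Delta=D^2 .
\]
\end{defn}

A \emph{bounded measurable metric} is a measurable metric $g$ with $cg_0\le g\le c^{-1}g_0$ for some $c>0$. It defines the weight $w=*_{g_0}^{-1}*_g$, for which $\G_w=\G_g$. In this case we write $g$ in place of $w$, and $D$ does not depend on $g_0$ or $h$.

In this section $\HH$ carries the inner product $\langle\cdot,w\,\cdot\rangle$. If $d^\dagger=w^{-1}d^*w$ is the corresponding adjoint of $d$, then
\[
D=A+w^{-1}Vw,\qquad A=d+d^\dagger,
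\]
and $A$ is self-adjoint on $\dom(D)=\dom(d)\cap\dom(\delta)$. Choose a constant $K$ with $|w(x)|\,|w(x)^{-1}|\le K^2$ almost everywhere, the same one for all weights of a family under discussion. Put
\[
v=K\sup|V|,\qquad L=v+1,\qquad p=m+1 .
\]
Then $\|D-A\|\le v$. We write $\|\cdot\|_p$ for the norm of the Schatten class $\mathcal S^p$.

\begin{lemma}\label{spectral}
\begin{enumerate}[(i)]
\item The spectrum of $D$ is discrete and lies in $|\im\mu|\le v$. For $|\im\mu|\ge L$ one has $\|(D-\mu)^{-1}\|\le1$. The norm $\|(D-iL)^{-1}\|_p$ is finite, and is bounded on bounded families of weights.
\item Each resolvent $S=(\Delta-z)^{-1}$ preserves the degree, commutes with $d$ on $\dom(d)$, and commutes with $\delta$ on $\dom(\delta)$.
\item The operators $S,dS,\delta S$ lie in $\mathcal S^p$, and $d\delta S,\delta dS$ are bounded. For $z=-L^2$ the corresponding norms are bounded on bounded families of weights.
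\end{enumerate}
\end{lemma}

\begin{proof}
(i) We argue as in [Do]. The kernel of $A$ is isomorphic to $H^*(M,E)$. The non-zero eigenvalues of $A$ are $\pm s_j^{-1}$, where the $s_j$ are the singular values of $d^{-1}:\ran d\to\HH/\ker d$. This map does not depend on $w$, and the norms on its source and target change by bounded factors. Weyl's law for $w=1$ therefore bounds $\|(A-iL)^{-1}\|_p$. The assertions about $D$ follow from $\|D-A\|\le v$ by a Neumann series.

(ii) Suppose that $\xi$ and $D\xi$ lie in $\dom(D)$. Since $d^2=\delta^2=0$, we get $d\xi=D\xi-\delta\xi\in\dom(\delta)$, and likewise $\delta\xi\in\dom(d)$. So $\Delta=d\delta+\delta d$ with its natural domain, and $S$ commutes with $N$. On $\dom(D)$ it commutes with $D$, hence with $[N,D]=d-\delta$, and so with $d$ and $\delta$. Finally $\dom(D)$ is a core for $d$ and for $\delta$, as one sees by approximating $\xi$ by $e^{-tA^2}\xi$.

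(iii) From $\|A\xi\|^2=\|d\xi\|^2+\|d^\dagger\xi\|^2$ we see that $\|d\xi\|$ and $\|\delta\xi\|$ are at most $\|D\xi\|+2v\|\xi\|$. Now use $S=(D-\mu)^{-1}(D+\mu)^{-1}$ with $\mu^2=z$, together with $d\delta S=dDS$ and $\delta dS=\delta DS$.
\end{proof}

Let $\Sigma(w)$ be the larger of the values of $\|(D-iL)^{-1}\|_p^p$ for $E$ and for $\C^n$. Eigenvalues are always counted with algebraic multiplicity. For either bundle, Weyl's inequality gives
\begin{equation}\label{weyl}
\sum_{\mu\in\operatorname{Spec}D}|\mu-iL|^{-p}\le\Sigma(w).
\end{equation}

We turn to the finite-dimensional part of the torsion. Let $\CC,\CC'$ be finite-dimensional cochain complexes in degrees $0,\dots,m$, and let $\gamma:\CC^k\to\CC'^{\,m-k}$ be linear isomorphisms. Together $\gamma$ and $\gamma^{-1}$ form an involution $\widetilde\gamma$ of $\CC'\oplus\CC$. The refined torsion of [BK2, Section 4], which is the notion used in [V1], is
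\[
\rho(\gamma)=(-1)^{\mathcal R}\,\phi\Big(\bigotimes_{k<r}c_k^{(-1)^k}\otimes(\widetilde\gamma c_k)^{(-1)^{m-k}}\Big)\in\Det H^*(\CC'\oplus\CC).
\]
Here $c_k$ is any generator of $\det(\CC'^{\,k}\oplus\CC^k)$, the factors are ordered by degree, $\phi$ is the canonical isomorphism of [BK2] onto the determinant line of cohomology, and the integer $\mathcal R$ of [BK2] depends only on the dimensions of the cochain spaces. We put
\[
\tau(\gamma)=i^{\dim\CC}\rho(\gamma).
\]
This element is natural under isomorphisms of complexes. For a degree preserving linear automorphism $G$ of $\CC$ the definition gives
\begin{equation}\label{change}
\tau(\gamma G)=\prod_{k=0}^m\det(G|\CC^k)^{(-1)^{k+1}}\cdot\tau(\gamma).
\end{equation}

Let $P_\lambda$ be the spectral projection of $\Delta$ for $|z|\le\lambda$, and let $F_\lambda$ be its range. By Lemma \ref{spectral}, $P_\lambda$ is a chain map for $d$ and for $\delta$. It is homotopic to the identity through $\delta\Delta^{-1}(1-P_\lambda)$ and $d\Delta^{-1}(1-P_\lambda)$, respectively. So $F_\lambda\subset\dom_{\max}$ and $\G_wF_\lambda\subset\dom_{\min}$ are subcomplexes whose inclusions are quasi-isomorphisms, and we obtain
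\[
\tau_\lambda(E,w):=\tau\big(\G_w:F_\lambda\to\G_wF_\lambda\big)\in\LL(E).
\]

Let $\GG_w$ be the involution which acts by $\G_w$ from the maximal to the minimal summand, and by $\G_w^{-1}$ in the other direction. The odd-signature operator $\B=\GG_w\DD+\DD\GG_w$ satisfies $\B^2=\G_w\Delta\G_w^{-1}\oplus\Delta$. Let $\B^+_{\even}$ and $\B^-_{\even}$ be its restrictions to the even forms in $\ker\DD\GG_w$ and in $\ker\DD$. The \emph{graded multiplicity} of $\mu\neq0$ is its multiplicity for $\B^+_{\even}$ minus its multiplicity for $-\B^-_{\even}$. If $F(z)$ is the generalized eigenspace of $\Delta$ for $z$, we put
\[
\nu(z)=\sum_k(-1)^{k+1}k\dim F^k(z).
\]

\begin{lemma}\label{symmetry}
The spectrum of $\B_{\even}$ is symmetric about zero, with multiplicities. Each $\mu\ne0$ has graded multiplicity $\nu(\mu^2)$. For $0\le\lambda<\lambda'$,
\begin{equation}\label{lambda}
\tau_{\lambda'}(E,w)=\prod_{\lambda<|z|\le\lambda'}z^{\nu(z)}\cdot\tau_\lambda(E,w).
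\end{equation}
\end{lemma}

\begin{proof}
The involution $(-1)\oplus1$ commutes with $\DD$ and anticommutes with $\GG_w$. So it conjugates each of $\B_{\even}$, $\B^+_{\even}$, $\B^-_{\even}$ into its negative.

Let $z\neq0$ and $\widetilde F=\G_wF(z)\oplus F(z)$. Since $\B$ is invertible on $\widetilde F$, this space is the direct sum of $\widetilde F_+=\ker\DD\GG_w$ and $\widetilde F_-=\ker\DD$, and $\DD:\widetilde F^k_+\to\widetilde F^{k+1}_-$ is bijective. Hence
\begin{equation}\label{count}
\dim\widetilde F^{\even}_+-\dim\widetilde F^{\even}_-=\sum_k(-1)^{k+1}k\dim\widetilde F^k=2\nu(z).
\end{equation}
The last step uses that $m$ is odd and that $F(z)$ is acyclic. By the symmetry, each square root of $z$ accounts for half of this number.

By [BK2, Proposition 5.10], raising the cut-off from $\lambda$ to $\lambda'$ multiplies the refined torsion by $\det\B^+_{\even}/\det(-\B^-_{\even})$, taken on the added eigenspaces. This quotient is $\prod(-z)^{\nu(z)}$. As $F(z)$ is acyclic, we have $(-1)^{\nu(z)}=(-1)^{\dim F^{\odd}(z)}=i^{-\dim F(z)}$, and \eqref{lambda} follows.
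\end{proof}

If an operator $X$ is defined for every flat bundle, we write $\Str^{\red}X$ for its supertrace for $E$ minus its supertrace for $\C^n$. The next estimate replaces all heat expansions in this paper.

\begin{prop}\label{comparison}
There are constants $C,c>0$, depending on $w$ only through $K$, such that for every bounded measurable endomorphism $\alpha$ of $\Lambda^*T^*M$
\[
\big|\Str^{\red}(\alpha e^{-t\Delta})\big|\le C\,\|\alpha\|\,\Sigma(w)\,e^{-c/t},\qquad 0<t\le1 .
\]
\end{prop}

\begin{proof}
The operator $iD$ generates a group with $\|e^{i\sigma D}\|\le e^{v|\sigma|}$, and
\[
e^{-t\Delta}=\int_\R k_t(\sigma)e^{i\sigma D}d\sigma,\qquad k_t(\sigma)=(4\pi t)^{-1/2}e^{-\sigma^2/4t}.
\]
Cover $M$ by finitely many open sets $U_j$ over which $E$ has a parallel frame. Choose smooth real functions $\vartheta_j$ with compact support in $U_j$ and $\sum\vartheta_j^2=1$. Choose smooth $\varphi_j:M\to[0,1]$ which vanish on $\operatorname{supp}\vartheta_j$ and equal $1$ outside a compact subset of $U_j$.

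Multiplication by $\varphi_j$ preserves $\dom(D)$, and $[D,\varphi_j]=(d\varphi_j\wedge)-(d\varphi_j\wedge)^\dagger$ is a bundle endomorphism of norm at most $2K\sup|d\varphi_j|$. Choose $\varepsilon>0$, depending only on $K$, so that these norms are at most $1/\varepsilon$. For $a>0$ we have $e^{a\varphi_j}De^{-a\varphi_j}=D-a[D,\varphi_j]$, and therefore
\[
\|e^{a\varphi_j}e^{i\sigma D}\vartheta_j\xi\|\le e^{(v+a/\varepsilon)|\sigma|}\|\xi\| .
\]
Letting $a\to\infty$ shows that for $|\sigma|<\varepsilon$ the form $e^{i\sigma D}\vartheta_j\xi$ vanishes where $\varphi_j=1$. On forms with compact support in $U_j$, the parallel frame identifies the operators $D$ of $E$ and of $\C^n$, together with their domains. By uniqueness for the Cauchy problem it identifies the two operators $\vartheta_je^{i\sigma D}\vartheta_j$ for $|\sigma|<\varepsilon$.

Take $\beta\in C_0^\infty(-\varepsilon,\varepsilon)$ equal to $1$ near zero. Split $e^{-t\Delta}=X_t+Y_t$ according to $k_t=\beta k_t+(1-\beta)k_t$. Integration by parts gives
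\[
Y_t=(D-iL)^{-p}\int_\R\big[(i\partial_\sigma-iL)^p\big((1-\beta)k_t\big)\big]\,e^{i\sigma D}d\sigma .
\]
So the trace norm of $Y_t$ is at most $C\Sigma(w)e^{-c/t}$ for both bundles. The same computation shows that $X_t$ is of trace class. By the preceding paragraph, $\Str(\alpha X_t)=\sum_j\Str(\alpha\vartheta_jX_t\vartheta_j)$ has the same value for both bundles.
\end{proof}

Call $\lambda\ge0$ \emph{admissible} if all eigenvalues $z$ of $\Delta$ with $|z|>\lambda$ have positive real part. Since $\re z\ge|z|-2v^2$, every $\lambda\ge2v^2$ is admissible. For admissible $\lambda$ and $\re s>p/2$ put
\[
Z_\lambda(s,E)=\sum_{|z|>\lambda}\nu(z)z^{-s},\qquad Z^{\red}_\lambda(s)=Z_\lambda(s,E)-nZ_\lambda(s,\C).
\]
The sum runs over distinct eigenvalues, and the principal branch is used. By Lidskii's theorem,
\begin{equation}\label{mellin}
Z^{\red}_\lambda(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Theta(t)\,dt,\qquad
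\Theta(t)=-\Str^{\red}\big(Ne^{-t\Delta}(1-P_\lambda)\big).
\end{equation}
The function $\Theta$ decays exponentially at infinity. As $t\to0$, Proposition \ref{comparison} shows that it differs by $O(e^{-c/t})$ from the entire function $\Str^{\red}(Ne^{-t\Delta}P_\lambda)$. So $Z^{\red}_\lambda$ extends to an entire function, and
\begin{equation}\label{atzero}
Z^{\red}_\lambda(0)=\Theta(0)=\Str^{\red}(NP_\lambda).
\end{equation}

\begin{defn}
The reduced torsion of $E$ with respect to the weight $w$ is
\[
\rho_{\red}(E,w)=\exp\big(-(Z^{\red}_\lambda)'(0)\big)\cdot\tau_\lambda(E,w)\otimes\tau_\lambda(\C,w)^{-n}\in\LL(E)\otimes\LL(\C)^{-n}.
\]
\end{defn}

By \eqref{lambda} it does not depend on the admissible number $\lambda$.

Now let $g$ be smooth. The refined analytic torsion of [V1, Corollary 4.9] is
\begin{equation}\label{vertman}
\rho_{\an}(\nabla)=\rho_{\an}(E,g)=e^{-\zeta_{gr}'(0)}\cdot\rho(\G_g|F_\lambda)\cdot e^{i\pi n(\eta_0+\xi_0)} .
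\end{equation}
Here $\zeta_{gr}(s)$ is the sum of $\mu^{-s}$ over $|\mu|^2>\lambda$ with graded multiplicities, where $\arg\mu\in(\theta,\theta+2\pi)$ for an Agmon angle $\theta\in(-\pi,0)$. It continues meromorphically and is regular at zero, and \eqref{vertman} does not depend on $\lambda$ or $\theta$, see [V1, Proposition 3.17, Theorem 4.4]. The last factor refers to the bundle $\C$:
\[
\eta_0=\tfrac12\big(\eta(0,\B_{\even})+\dim\ker\B_{\even}\big),\qquad
\xi_0=\tfrac12\sum_k(-1)^kk\,\zeta(0,\B^2|\widetilde\dom^k).
\]
All phases in \eqref{vertman} can be evaluated. The result is a form of the comparison with the Cappell--Miller torsion in [H]; see also [HL2].

\begin{prop}\label{smooth}
For a smooth metric $g$ and admissible $\lambda$,
\[
\rho_{\an}(E,g)=e^{-Z_\lambda'(0,E)}\,\tau_\lambda(E,g).
\]
In particular $\rho_{\red}(E,g)=\rho_{\an}(E,g)\otimes\rho_{\an}(\C,g)^{-n}$.
\end{prop}

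\begin{proof}
As $\lambda$ is admissible, we may take $\theta=-\pi/2$. Lemma \ref{symmetry} gives $\zeta_{gr}(s)=(1+e^{-i\pi s})Z_\lambda(s/2,E)$. So $Z_\lambda(s,E)$ is regular at zero, and
\[
-\zeta_{gr}'(0)=-Z_\lambda'(0,E)+i\pi Z_\lambda(0,E).
\]
The same lemma gives $\eta_0=\frac12\dim H^*(M)$, and \eqref{count} gives $\xi_0=-Z_0(0,\C)$. By \eqref{atzero},
\[
Z_\lambda(0,E)-nZ_0(0,\C)=\sum_k(-1)^kk\big(\dim F^k_\lambda-n\dim H^k(M)\big).
\]
The product of the phases is therefore
\[
(-1)^{\dim F_\lambda^{\odd}}\,(-1)^{n\dim H^{\odd}(M)}\,i^{\,n\dim H^*(M)}
=i^{\,2\dim F_\lambda^{\odd}+n\chi(M)}=i^{\dim F_\lambda},
\]
because $F_\lambda$ has Euler characteristic $n\chi(M)$.
\end{proof}

\section{Absence of a metric anomaly}\label{anomaly}

Any two weights are joined by a straight segment $w_u$, which is a bounded family. Put $\alpha=w_u^{-1}\partial_uw_u$. We fix $u$, and mark objects belonging to $u+\epsilon$ by the index $\epsilon$. Then
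\[
\G_{w_{u+\epsilon}}=\G_{w_u}(1+\epsilon\alpha),\qquad
\delta_\epsilon=(1+\epsilon\alpha)^{-1}\delta\,(1+\epsilon\alpha).
\]
The domain of $\Delta_\epsilon$ varies with $\epsilon$, so we work with resolvents. For $\xi\in\dom(\delta_\epsilon)$, apply Lemma \ref{spectral}(ii) to $(1+\epsilon\alpha)\xi\in\dom(\delta)$. This gives
\begin{equation}\label{first}
\delta S\xi=S\delta_\epsilon\xi+\epsilon\,(S\alpha\delta_\epsilon-\delta S\alpha)\xi .
\end{equation}
For $\xi\in\dom(\Delta_\epsilon)$ write $\xi=d\delta S\xi+\delta Sd\xi-zS\xi$, and use \eqref{first} for $\xi$ and for $d\xi$. For $z$ in both resolvent sets we obtain
\begin{equation}\label{second}
S_\epsilon-S=\epsilon\,\big(dS\alpha\delta_\epsilon-d\delta S\alpha+S\alpha\delta_\epsilon d-\delta S\alpha d\big)S_\epsilon .
\end{equation}

For $z=-L^2$, Lemma \ref{spectral}(iii) now shows that $\|S_\epsilon-S\|_p=O(\epsilon)$. In particular $\Delta_\epsilon$ is continuous in the norm resolvent sense. Choose $\lambda>2L^2$ such that the circle $|z|=\lambda$ contains no eigenvalue of $\Delta$, for $E$ or for $\C$. The same then holds for nearby parameters, and $P=P_\lambda$ satisfies $P_\epsilon-P=O(\epsilon)$. The next two propositions hold on such an interval of parameters.

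\begin{prop}\label{low}
One has $\partial_u\tau_\lambda(E,w_u)=-\Str(\alpha P)\cdot\tau_\lambda(E,w_u)$.
\end{prop}

\begin{proof}
Write $F=\ran P$ and $\G=\G_{w_u}$. For small $\epsilon$ the maps $P_\epsilon:F\to F_\epsilon$ and $\G P\G^{-1}:\G_\epsilon F_\epsilon\to\G F$ are isomorphisms of complexes, and they induce the identity on cohomology. They transform $\G_\epsilon$ into $\G G$, where $G=P(1+\epsilon\alpha)P_\epsilon|F$. Since $PP_\epsilon P=P-P(P_\epsilon-P)^2P$, we have $G=1+\epsilon P\alpha P+O(\epsilon^2)$. Now apply \eqref{change}.
\end{proof}

\begin{prop}\label{high}
Put $\Phi_t=e^{-t\Delta}(1-P)$. Then for $t>0$
\[
\partial_u\Str(N\Phi_t)=t\,\partial_t\Str(\alpha\Phi_t).
\]
Both supertraces and their $t$-derivatives decay exponentially as $t\to\infty$, locally uniformly in $u$.
\end{prop}

\begin{proof}
Let $\mathscr C$ be the image under $\mu\mapsto\mu^2$ of the positively oriented boundary of $\{\re\mu>0,\ |\im\mu|\le L,\ |\mu|^2\ge\lambda\}$. On $\mathscr C$ we have $\re z\ge|z|-2L^2>0$. The resolvent $S_\epsilon(z)$ is uniformly bounded there for small $\epsilon$. On the unbounded parts this follows from Lemma \ref{spectral}(i), and on the arc from compactness. By the resolvent identity, the norms in Lemma \ref{spectral}(iii) grow at most polynomially along $\mathscr C$. The same is then true of the constants in all estimates below.

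By \eqref{second}, $\|S_\epsilon-S\|_p=O(\epsilon)$. Put $j=p+4$. Telescoping and cyclicity of the trace give
\[
\Str\big(N(S_\epsilon^j-S^j)\big)=j\Str\big(N(S_\epsilon-S)S_\epsilon^{j-1}\big)+O(\epsilon^2).
\]
We insert \eqref{second} and have to pass to the limit in the factors carrying the index $\epsilon$. We have $dSS_\epsilon=SdS_\epsilon$, and \eqref{first} gives $\delta SS_\epsilon=S\delta_\epsilon S_\epsilon+O(\epsilon)$. Therefore
\[
dS_\epsilon^2=dS^2+O(\epsilon),\qquad \delta_\epsilon S_\epsilon^2=\delta S^2+O(\epsilon)
\]
in operator norm. Note that $\delta_\epsilon dS_\epsilon^j=(\delta_\epsilon S_\epsilon^2)(dS_\epsilon^2)S_\epsilon^p$. It follows that $S_\epsilon^j$, $dS_\epsilon^j$, $\delta_\epsilon S_\epsilon^j$ and $\delta_\epsilon dS_\epsilon^j$ differ from their values at $\epsilon=0$ by $O(\epsilon)$ in trace norm. So
\begin{align*}
\partial_u\Str(NS^j)&=j\Str\big(N\,[\,dS\alpha\delta-d\delta S\alpha+S\alpha\delta d-\delta S\alpha d\,]\,S^j\big)\\
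&=j\Str\big(\alpha\,[-(N+1)\delta d-Nd\delta+N\delta d+(N-1)d\delta\,]\,S^{j+1}\big)\\
&=-j\Str(\alpha\Delta S^{j+1}).
\end{align*}
In the second line the bounded factor to the left of $\alpha$ was moved to the right, with a sign when it is odd.

For every $l\ge1$ the holomorphic functional calculus gives
\[
\Phi_t=\frac{(l-1)!}{t^{l-1}}\cdot\frac{i}{2\pi}\int_{\mathscr C}e^{-tz}S(z)^l\,dz .
\]
Using this for $l=j$ and $l=j+1$, we get $\partial_u\Str(N\Phi_t)=-t\Str(\alpha\Delta\Phi_t)$, which is the stated identity. The same integral gives the decay.
\end{proof}

\begin{thm}\label{invariance}
The reduced torsion $\rho_{\red}(E,w)$ does not depend on the weight $w$. Moreover, the elements $\tau_\lambda(\C,w)$, for all $\lambda$ and $w$, are positive multiples of one another.
\end{thm}

\begin{proof}
Let $u_1,u_2$ lie in an interval as above. The ranks of $P$ are constant on it, so $\Theta_{u_2}-\Theta_{u_1}$ vanishes at $t=0$ by \eqref{atzero}. From \eqref{mellin} and Propositions \ref{high} and \ref{comparison} we get
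\begin{align*}
(Z^{\red}_\lambda)'(0)\Big|_{u_1}^{u_2}&=\int_0^\infty\big(\Theta_{u_2}(t)-\Theta_{u_1}(t)\big)\frac{dt}t\\
&=\lim_{t\to0}\int_{u_1}^{u_2}\Str^{\red}(\alpha\Phi_t)\,du=-\int_{u_1}^{u_2}\Str^{\red}(\alpha P)\,du .
\end{align*}
By Proposition \ref{low}, the right hand side is also the increment of the logarithm of $\tau_\lambda(E,w_u)\otimes\tau_\lambda(\C,w_u)^{-n}$. Hence $\rho_{\red}(E,w_u)$ is locally constant in $u$.

For the bundle $\C$ we have $V=0$. The non-zero eigenvalues of $\Delta$ are then positive, and $P$ and $\alpha$ are self-adjoint for $\langle\cdot,w_u\,\cdot\rangle$. So $\Str(\alpha P)$ is real, and the second assertion follows from \eqref{lambda} and Proposition \ref{low}.
\end{proof}

\section{Combinatorial torsion and the Cheeger--M\"uller theorem}\label{witten}

A \emph{Morse pair} $(f,X)$ consists of a Morse function and a vector field on $M$ with the following properties.
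\begin{enumerate}[(a)]
\item If $\partial M\ne\emptyset$, then $f\le0$, and $\partial M=f^{-1}(0)$ contains no critical point.
\item One has $Xf>0$ away from the critical points. Near a critical point $x$ of index $k$ there are positively oriented coordinates $y=(y_-,y_+)\in\R^k\times\R^{m-k}$ in which $f=f(x)+\frac12(|y_+|^2-|y_-|^2)$ and $X$ is the Euclidean gradient of $f$.
\item The descending manifolds $W^-(x)$ meet the ascending manifolds $W^+(x')$ transversally.
\end{enumerate}
Such pairs exist by Smale's theorem. Note that $f\le f(x)$ on $W^-(x)$ and $f\ge f(x)$ on $W^+(x)$. We orient $W^\pm(x)$ by the coordinates $y_\pm$, and trivialize $E$ over $W^\pm(x)$ by parallel transport to $x$. The spaces
\[
\CC^k=\bigoplus_{\ind x=k}E_x=\CC'^{\,m-k}
\]
carry the Thom--Smale differentials of $X$ and of $-X$, respectively. Thus $\CC$ and $\CC'$ are the cochain complexes of a handle decomposition of $M$ and of the dual decomposition of $(M,\partial M)$.

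Let $\Omega_{\max}$ be the space of smooth $E$-valued forms, and let $\Omega_{\min}$ consist of those whose pull-back to $\partial M$ vanishes. We use the following result of Laudenbach [BZ1, Appendix]. The integrals
\[
(I\omega)(x)=\int_{W^-(x)}\omega,\qquad (I'\omega)(x)=\int_{W^+(x)}\omega
\]
converge, and are bounded by a constant times the supremum of $|\omega|$ over the domain of integration. They define chain maps $I:\Omega_{\max}\to\CC$ and $I':\Omega_{\min}\to\CC'$, which induce the de Rham isomorphisms.

The reference treats closed manifolds. To apply it, extend $E$ and $(f,X)$ to the double of $M$ so that $M=\{f\le0\}$. This covers $I$, and it covers $I'$ on forms with compact support in the interior. If $\omega\in\Omega_{\min}$, then $df\wedge\omega$ vanishes on $\partial M$. So when $\omega$ is cut off by a function of $f/\varepsilon$ and $\varepsilon\to0$, the forms and their differentials converge boundedly in the interior, and dominated convergence applies.

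\begin{defn}\label{comb}
Let $\gamma:\CC^k\to\CC'^{\,m-k}$ be $i^r(-1)^{k(k+1)/2}$ times the identity. The combinatorial torsion is
\[
\rho_{\comb}(M,E)=\tau(\gamma)\in\LL(E),
\]
where the cohomologies are identified by $I'\oplus I$.
\end{defn}

Independence of the Morse pair will be part of Theorem \ref{main}. Bases of the spaces $E_x$ determine the usual Reidemeister torsions $\mathbf t\in\Det H^*(M,E)$ of $\CC$ and $\mathbf t'\in\Det H^*(M,\partial M,E)$ of $\CC'$. By \eqref{change},
\begin{equation}\label{reidemeister}
\rho_{\comb}(M,E)=\pm\, i^{(r-1)n\chi(M)}\;\mathbf t'\otimes\mathbf t .
\end{equation}

From now on the reference metric $g_0$ is Euclidean and $h$ is parallel in disjoint coordinate balls $U_x$ around the critical points. We take $U_x$ so small that it meets $W^\pm(x)$ only in the coordinate discs, and does not meet $W^\pm(x')$ for any other critical point $x'$ of the same index. This is possible by (c).

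Consider the weights $w_T=e^{-2Tf}$. They are scalar, so $K=1$ serves for all $T$. Multiplication by $e^{-Tf}$ is an isometry from the weighted to the unweighted space $\HH$. It transforms $D$ into
\[
D_T=A_T+V,\qquad A_T=d+d^*+T\widehat c,\qquad \widehat c=(df\wedge)+(df\wedge)^* .
\]
These operators carry the absolute boundary condition, which is elliptic. Their common domain $\mathcal W$ consists of the $H^1$-forms whose normal component vanishes on $\partial M$. From $(D_T-iL)^{-1}=(D_0-iL)^{-1}\big(1-T\widehat c\,(D_T-iL)^{-1}\big)$ we get
\begin{equation}\label{sigma}
\Sigma(w_T)\le CT^p,\qquad T\ge1 .
\end{equation}
Here and below $C,c$ are positive constants independent of $T$.

Choose smooth real functions $\vartheta_x$, supported in $U_x$ and equal to $1$ near $x$, and a smooth real function $\vartheta_0$ with $\vartheta_0^2+\sum\vartheta_x^2=1$. For $e\in E_x$ and $k=\ind x$ put
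\[
\psi_T(e)=\vartheta_x\,e^{-T|y|^2/2}\,dy_1\wedge\dots\wedge dy_k\otimes e .
\]
Let $Q_T$ be the span of these forms. Let $\Pi_T$ be the spectral projection of $D_T$ for the closed unit disc.

\begin{lemma}\label{gap}
For large $T$, every eigenvalue $\mu$ of $D_T$ satisfies $|\mu|<1$ or $|\re\mu|>\sqrt T/2$. The map $\Pi_T:Q_T\to\ran\Pi_T$ is a degree preserving isomorphism, and
\[
\sup_M\big|\Pi_T\psi_T(e)-\psi_T(e)\big|=O(e^{-cT}).
\]
\end{lemma}

\begin{proof}
Let $\omega\in\mathcal W$. The anticommutator of the differential operators $A_0$ and $\widehat c$ has order zero. On $\partial M$ the form $df$ is a positive multiple of the outer conormal. Green's formula therefore gives
\[
2\re\langle A_0\omega,\widehat c\,\omega\rangle=\langle\omega,(A_0\widehat c+\widehat cA_0)\omega\rangle+\int_{\partial M}|df|\,|\omega|^2\ \ge\ -C\|\omega\|^2 .
\]
Since $\widehat c^{\,2}=|df|^2$, it follows that $\|A_T\vartheta_0\omega\|^2\ge(cT^2-CT)\|\vartheta_0\omega\|^2$.

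On $U_x$ the operator $A_T^2$ is Witten's harmonic oscillator. On $\R^m$ its kernel consists of the forms $e^{-T|y|^2/2}dy_1\wedge\dots\wedge dy_k\otimes e$, and its other eigenvalues are at least $2T$. If $\omega\perp Q_T$, then $\vartheta_x\omega$ is orthogonal to this kernel, so that $\|A_T\vartheta_x\omega\|^2\ge2T\|\vartheta_x\omega\|^2$. Summing over all the cut-off functions, we obtain for large $T$
\[
\|A_T\omega\|^2=\sum_\vartheta\|A_T\vartheta\omega\|^2-\sum_\vartheta\big\||d\vartheta|\,\omega\big\|^2\ge T\|\omega\|^2,\qquad\omega\in\mathcal W\cap Q_T^\perp .
\]

Let $q$ be the orthogonal projection onto $Q_T$. For $l\ge1$ the form $D_T^l\psi_T(e)$ is supported in $\operatorname{supp}d\vartheta_x$, so it is $O(e^{-cT})$. In particular $\|A_Tq\|=O(e^{-cT})$. Also $Vq=qV=0$. With respect to $\HH=Q_T\oplus Q_T^\perp$ we thus have, in operator norm,
\[
D_T=\big(0\oplus(A_T^\perp+V)\big)+O(e^{-cT}),
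\]
where $A_T^\perp$ is self-adjoint and $|A_T^\perp|\ge\frac34\sqrt T$. For large $T$ the resolvent of the block diagonal operator has norm at most one on the set $|\mu|\ge1$, $|\re\mu|\le\sqrt T/2$. So $D_T$ has no spectrum there, and integration over the unit circle gives $\|\Pi_T-q\|=O(e^{-cT})$. As $\Pi_T$ is a spectral projection of $D_T^2$, it preserves the degree. This proves the first two assertions.

Put $\omega=(\Pi_T-1)\psi_T(e)$. For each $l\ge0$ the form $D_T^l\omega=(\Pi_T-1)D_T^l\psi_T(e)$ lies in $\mathcal W$ and is $O(e^{-cT})$ in $L^2$. The elliptic estimates
\[
\|\xi\|_{H^{l+1}}\le C_l\big(\|D_T\xi\|_{H^l}+T\|\xi\|_{H^l}\big),\qquad\xi\in\mathcal W,
\]
show by induction that each Sobolev norm of $\omega$ is exponentially small. The Sobolev embedding completes the proof.
\end{proof}

In particular $\lambda=1$ is admissible for $w_T$ when $T$ is large.

\begin{prop}\label{large}
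For the weight $w_T$ one has $(Z_1^{\red})'(0)\to0$ as $T\to\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{gap}, in each degree the bundles $E$ and $\C^n$ have the same number of eigenvalues with $|z|\le1$. So $\Theta(0)=0$ and $(Z_1^{\red})'(0)=\int_0^\infty\Theta(t)\,dt/t$. These eigenvalues satisfy $|e^{-tz}-1|\le2t$ for $t\le1$. Hence Proposition \ref{comparison} and \eqref{sigma} give
\[
|\Theta(t)|\le CT^pe^{-c/t}+Ct,\qquad 0<t\le1 .
\]
For large $T$ the remaining eigenvalues $\mu$ of $D_T$ satisfy $\re\mu^2\ge|\mu|^2/2\ge T/8$. So $|e^{-t\mu^2}|\le Ct^{-p/2}e^{-tT/16}|\mu-iL|^{-p}$, and \eqref{weyl} and \eqref{sigma} give
\[
|\Theta(t)|\le CT^p\,t^{-p/2}e^{-tT/16},\qquad t>0 .
\]
Use the first bound for $t\le T^{-1/2}$ and the second for $t\ge T^{-1/2}$. The integral is then $O(T^{-1/2})$.
\end{proof}

\begin{prop}\label{small}
There is a positive function $\beta(T)$, independent of $E$, such that
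\[
\beta(T)^{-n}\,\tau_1(E,w_T)\longrightarrow\rho_{\comb}(M,E)\qquad\text{as }T\to\infty .
\]
\end{prop}

\begin{proof}
By Lemma \ref{gap}, the formula $J(e)=e^{Tf}\Pi_T\psi_T(e)$ defines a linear isomorphism $J:\CC\to F_1$. The forms $J(e)$ are smooth, and $\G_{w_T}J(e)=e^{-Tf}\G_{g_0}\Pi_T\psi_T(e)$ lies in $\Omega_{\min}$.

Let $e\in E_x$, and let $x'$ have the same index $k$ as $x$. Since $e^{T(f-f(x'))}\le1$ on $W^-(x')$, the lemma gives
\begin{align*}
e^{-Tf(x')}(IJe)(x')&=\int_{W^-(x')}e^{T(f-f(x'))}\psi_T(e)+O(e^{-cT})\\
&=\delta_{xx'}(\pi/T)^{k/2}\,e+O(e^{-cT}).
\end{align*}
Here the integrand vanishes for $x'\ne x$, and for $x'=x$ it is $\vartheta_xe^{-T|y_-|^2}dy_-\otimes e$. In the same way,
\[
e^{Tf(x')}(I'\G_{w_T}Je)(x')=\delta_{xx'}(\pi/T)^{(m-k)/2}\,\gamma e+O(e^{-cT}).
\]
So for large $T$ the maps $I:F_1\to\CC$ and $I':\G_{w_T}F_1\to\CC'$ are isomorphisms of complexes. They transform $\G_{w_T}$ into $\gamma G$, where $G=\gamma^{-1}(I'\G_{w_T}J)(IJ)^{-1}$ satisfies
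\[
\det(G|\CC^k)=(1+o(1))\prod_{\ind x=k}\Big(e^{-2Tf(x)}(\pi/T)^{m/2-k}\Big)^n .
\]
The assertion follows from \eqref{change}.
\end{proof}

\begin{thm}\label{rough}
For every flat bundle $E$ of rank $n$ and every bounded measurable metric $g$ on $M$,
\[
\rho_{\red}(E,g)=\rho_{\comb}(M,E)\otimes\rho_{\comb}(M,\C)^{-n}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{invariance} the left hand side equals $\rho_{\red}(E,w_T)$ for every $T$. Let $T\to\infty$ and apply Propositions \ref{large} and \ref{small}.
\end{proof}

It remains to treat the trivial line bundle. Here we use the theorem of Br\"uning and Ma [BM2, Theorem 0.1], which we recall. Let $g$ be a smooth metric and put
\[
b(M,g)=\int_{\partial M}B(\nabla^{TM}),\qquad \kappa(M,g)=2^{\chi(\partial M)/2}\,e^{-b(M,g)} .
\]
The real form $B(\nabla^{TM})$ is defined in [BM1]. It is a universal polynomial in the curvature and the second fundamental form of $\partial M$, and it vanishes if $\partial M$ is totally geodesic. Let $F$ be a flat bundle with a Hermitian metric which induces a flat metric on $\det F$. The theorem says that the Ray--Singer norm and the Reidemeister norm on $\Det H^*(M,F)$ satisfy
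\begin{equation}\label{BM}
\log\Big(\frac{\|\cdot\|^{RS}}{\|\cdot\|^{R}}\Big)^2=\operatorname{rk}F\cdot\Big(b(M,g)-\tfrac12\chi(\partial M)\log2\Big).
\end{equation}
The Reidemeister norm may be computed from a handle decomposition [Mi, Theorem 9.3]. In the next lemma we pass to $E\oplus E^*$, a device taken from Farber [Fa].

\begin{lemma}\label{norm}
For every smooth metric $g$ and every Hermitian metric on $E$,
\[
\|\rho_{\comb}(M,E)\|^{RS}=\kappa(M,g)^{-n}.
\]
\end{lemma}

\begin{proof}
Take orthonormal bases in \eqref{reidemeister}. Poincar\'e duality identifies the lines $\Det H^*(M,\partial M,E)$ and $\Det H^*(M,E^*)$. It preserves Ray--Singer norms, because the Hodge star and the Hermitian metric intertwine the relative Laplacian of $E$ with the absolute Laplacian of $E^*$.

On cochains, Poincar\'e duality is the pairing of $\CC'$ with the complex $\CC$ formed for $E^*$. So up to sign it takes $\mathbf t'$ to the torsion of the latter complex in the dual bases. Hence $\mathbf t'\otimes\mathbf t$ corresponds to an element of Reidemeister norm one in $\Det H^*(M,E\oplus E^*)$. The metric on $\det(E\oplus E^*)$ is flat, and \eqref{BM} applies with rank $2n$.
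\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be a compact oriented manifold of odd dimension, with or without boundary. Let $g$ be any smooth Riemannian metric on $M$, and let $(E,\nabla)$ be any flat complex vector bundle of rank $n$. Then
\[
\rho_{\an}(\nabla)=2^{\,n\chi(\partial M)/2}\,\exp\Big(-n\int_{\partial M}B(\nabla^{TM})\Big)\cdot\rho_{\comb}(M,E).
\]
In particular $e^{nb(M,g)}\rho_{\an}(\nabla)$ does not depend on $g$, and $\rho_{\comb}(M,E)$ does not depend on the Morse pair or the coordinates. All three statements hold without a sign ambiguity.
\end{thm}

\begin{proof}
For the bundle $\C$ the number $Z_\lambda'(0,\C)$ is real. By Proposition \ref{smooth} and Theorem \ref{invariance}, $\rho_{\an}(\C,g)$ is therefore a positive multiple of $\tau_1(\C,w_T)$ for every $T$. By Proposition \ref{small} it is a positive multiple of $\rho_{\comb}(M,\C)$.

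The constant Hermitian metric on $\C$ is flat, so $\rho_{\an}(\C,g)$ has Ray--Singer norm one [V1, Theorem 5.2]. Lemma \ref{norm} now gives $\rho_{\an}(\C,g)=\kappa(M,g)\,\rho_{\comb}(M,\C)$. By Proposition \ref{smooth} and Theorem \ref{rough},
\[
\rho_{\an}(E,g)=\rho_{\red}(E,g)\otimes\rho_{\an}(\C,g)^n=\kappa(M,g)^n\,\rho_{\comb}(M,E).\qedhere
\]
\end{proof}

\begin{remark}
The normalization can be checked on $M=[0,\ell]$ with $E=\C$ and a Morse function with a single critical point. Here $e^{-Z_0'(0,\C)}=2\ell$ is the Dirichlet determinant. Since $I1=1$ and $I'\G_g1=\ell\,\gamma1$, we have $\tau_0=\ell^{-1}\rho_{\comb}$. Thus $\rho_{\an}=2\rho_{\comb}$, in agreement with $\chi(\partial M)=2$.
\end{remark}

\section{Ray--Singer norm, holomorphy and gluing}\label{consequences}

Theorem \ref{main} and Lemma \ref{norm} give at once the following extension of [V1, Theorems 5.2 and 5.3].

\begin{cor}
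For every flat bundle, every Hermitian metric on it and every smooth Riemannian metric, $\|\rho_{\an}(\nabla)\|^{RS}=1$.
\end{cor}

For product structures the value found in [V1] is $\exp(\pi\im\eta(\B_{\even}))$. The two results agree, because the eta-invariant is real by the symmetry in Lemma \ref{symmetry}.

Next let $M$ be connected. The lines $\LL(E_\varrho)$ form a holomorphic line bundle over the variety of representations $\varrho:\pi_1(M)\to GL(n,\C)$. Its holomorphic structure is defined by cellular cochains [BrV, Section 3]: the image under $\phi$ of a fixed generator of the determinant line of the cochain spaces is a holomorphic frame. Handle decompositions give the same structure, since their complexes are chain homotopy equivalent to the cellular ones over the group ring.

\begin{cor}
The section $\varrho\mapsto\rho_{\an}(E_\varrho,g)$ is holomorphic on the whole representation variety, including its singular points. On the open set where $H^*(\widetilde\dom,\DD)=0$ it is a regular algebraic function.
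\end{cor}

\begin{proof}
Paths from a base point to the critical points identify each $E_x$ with $\C^n$. Then $\CC'\oplus\CC$ is a complex of fixed vector spaces whose differentials are regular in $\varrho$. Neither $\gamma$ nor $\kappa(M,g)$ depends on $\varrho$. By Theorem \ref{main}, $\rho_{\an}$ is the image under $\phi$ of a fixed generator. For acyclic complexes this image is locally an alternating product of non-vanishing minors of the differentials, times a constant.
\end{proof}

Finally let $M=M_1\cup_YM_2$ be a closed manifold, split along a hypersurface $Y$. The long exact sequences of the pairs $(M,M_1)$ and $(M,M_2)$ define, together with excision, an isomorphism
\[
\Psi:\LL(E|M_1)\otimes\LL(E|M_2)\to\LL(E).
\]
It is canonical up to a choice of sign conventions, which we do not fix. The next theorem extends the gluing formulas of [V2] and [BrV] to all representations and all smooth metrics.

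\begin{thm}\label{gluing}
For every flat bundle $E$ of rank $n$ and every smooth metric $g$ on $M$,
\[
\rho_{\an}(E,g)=\pm\,2^{-n\chi(Y)}\,e^{\,n(b(M_1,g)+b(M_2,g))}\;\Psi\big(\rho_{\an}(E|M_1,g)\otimes\rho_{\an}(E|M_2,g)\big),
\]
with a sign which does not depend on $g$.
\end{thm}

\begin{proof}
Choose a Morse pair $(f,X)$ on $M$ such that $0$ is a regular value of $f$ and $M_1=\{f\le0\}$. Then $(f,X)$ and $(-f,-X)$ restrict to Morse pairs on $M_1$ and $M_2$, respectively. Sorting the critical points gives exact sequences
\begin{gather*}
0\to\CC'(M_2)\to\CC(M)\to\CC(M_1)\to0,\\
0\to\CC'(M_1)\to\CC'(M)\to\CC(M_2)\to0,
\end{gather*}
which respect the bases up to sign. The integration maps commute with restriction. So the associated long exact sequences are those of $(M,M_1)$ and $(M,M_2)$. Multiplicativity of torsion [Mi, Theorem 3.2] gives
\[
\mathbf t'\otimes\mathbf t=\pm\Psi\big((\mathbf t_1'\otimes\mathbf t_1)\otimes(\mathbf t_2'\otimes\mathbf t_2)\big).
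\]
Since $\chi(M)=0$ and $\chi(M_1)=\chi(M_2)$, the powers of $i$ in \eqref{reidemeister} contribute only a sign. Hence
\[
\rho_{\comb}(M,E)=\pm\Psi\big(\rho_{\comb}(M_1,E)\otimes\rho_{\comb}(M_2,E)\big).
\]
Now apply Theorem \ref{main} to the three manifolds.
\end{proof}

\section{Open Problems}

\noindent\emph{Measurable Metrics}
\medskip

For metrics which are not smooth we have defined only the reduced torsion. By Theorem \ref{rough}, what is missing for an analogue of Theorem \ref{main} is one positive constant, coming from the trivial line bundle. It would be interesting to define and compute this constant for piecewise flat metrics and for manifolds with corners.

\medskip
\noindent\emph{The Eta-Invariant}
\medskip

By Lemma \ref{symmetry}, the doubled complex has no spectral asymmetry. The torsion of Huang and Lee [HL1] does contain an eta-invariant. Their boundary conditions are not local, so Proposition \ref{comparison} does not apply to them. We do not know an analogue of Theorem \ref{main} in that setting for general flat bundles.

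\medskip
\noindent\emph{Conical Singularities}
\medskip

Near the tip of a cone a flat bundle need not have a parallel frame. One should then compare two bundles which agree over the link. This may reduce the question on conical singularities in [V1, Section 6] to a constant which depends only on the cone and the bundle over it.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

[AKM] A. Axelsson, S. Keith, A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. 163, 455--497 (2006)

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, \emph{Asymptotic expansion of the Witten deformation of the analytic torsion}, J. Funct. Anal. 137, 320--363 (1996)

[BH] D. Burghelea, S. Haller, \emph{Complex valued Ray--Singer torsion II}, Math. Nachr. 283, 1372--1402 (2010)

[BK1] M. Braverman, T. Kappeler, \emph{Refined analytic torsion}, J. Diff. Geom. 78, 193--267 (2008)

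[BK2] M. Braverman, T. Kappeler, \emph{Refined analytic torsion as an element of the determinant line}, Geom. Topol. 11, 139--213 (2007)

[BM1] J. Br\"uning, X. Ma, \emph{An anomaly formula for Ray--Singer metrics on manifolds with boundary}, Geom. Funct. Anal. 16, 767--837 (2006)

[BM2] J. Br\"uning, X. Ma, \emph{On the gluing formula for the analytic torsion}, Math. Z. 273, 1085--1117 (2013)

[Br] M. Braverman, \emph{New proof of the Cheeger--M\"uller theorem}, Ann. Global Anal. Geom. 23, 77--92 (2003)

[BrV] M. Braverman, B. Vertman, \emph{Refined analytic torsion as analytic function on the representation variety and applications}, arXiv:1307.4912

[BZ1] J.-M. Bismut, W. Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, with an appendix by F. Laudenbach, Ast\'erisque 205 (1992)

[BZ2] J.-M. Bismut, W. Zhang, \emph{Milnor and Ray--Singer metrics on the equivariant determinant of a flat vector bundle}, Geom. Funct. Anal. 4, 136--212 (1994)

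[CGT] J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Diff. Geom. 17, 15--53 (1982)

[CM] S. Cappell, E. Miller, \emph{Complex valued analytic torsion for flat bundles and for holomorphic bundles with $(1,1)$ connections}, Comm. Pure Appl. Math. 63, 133--202 (2010)

[Do] J. Dodziuk, \emph{Eigenvalues of the Laplacian on forms}, Proc. Amer. Math. Soc. 85, 437--443 (1982)

[Fa] M. Farber, \emph{Combinatorial invariants computing the Ray--Singer analytic torsion}, Diff. Geom. Appl. 6, 351--366 (1996)

[H] R.-T. Huang, \emph{Cappell--Miller analytic torsion for manifolds with boundary}, arXiv:0912.4314

[HL1] R.-T. Huang, Y. Lee, \emph{The refined analytic torsion and a well-posed boundary condition for the odd signature operator}, arXiv:1004.1753

[HL2] R.-T. Huang, Y. Lee, \emph{The comparison of two constructions of the refined analytic torsion on compact manifolds with boundary}, arXiv:1208.1566

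[HS] B. Helffer, J. Sj\"ostrand, \emph{Puits multiples en m\'ecanique semi-classique IV. \'Etude du complexe de Witten}, Comm. Partial Diff. Eq. 10, 245--340 (1985)

[Mi] J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72, 358--426 (1966)

[Mu] W. M\"uller, \emph{A Selberg trace formula for non-unitary twists}, Int. Math. Res. Not. 2011, 2068--2109 (2011)

[Su] G. Su, \emph{A Cheeger--M\"uller theorem for symmetric bilinear torsions on manifolds with boundary}, arXiv:1312.1264

[SZ] G. Su, W. Zhang, \emph{A Cheeger--M\"uller theorem for symmetric bilinear torsions}, Chinese Ann. Math. Ser. B 29, 385--424 (2008)

[V1] B. Vertman, \emph{Refined analytic torsion on manifolds with boundary}, Geom. Topol. 13, 1989--2027 (2009), arXiv:0808.0416

[V2] B. Vertman, \emph{Gluing formula for refined analytic torsion}, arXiv:0808.0451

[W] E. Witten, \emph{Supersymmetry and Morse theory}, J. Diff. Geom. 17, 661--692 (1982)

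\endgroup

\end{document}
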